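\documentclass[onecolumn,english]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Distribution of the duration of inflation in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the duration of inflation in effective Loop Quantum Cosmology with initial conditions set in the remote past. For single-well potentials with a massive minimum, we prove that all ensembles with a continuous spread of initial amplitudes lead to the same limiting measure. For the quadratic potential we derive the limit law of the number of e-foldings $N$ at small mass, and we determine both tails of the distribution at the bounce up to constant factors. The probability of insufficient inflation decreases faster than any power of the mass. For the standard parameters, $105<N<169$ with probability above $0.99$, and the probability of $N<60$ lies between $10^{-22}$ and $5\cdot10^{-18}$. This sharp prediction is not generic: for the Starobinsky potential, inflation fails with a probability that stays positive as the mass tends to zero.
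\end{abstract}

\maketitle

\section{Introduction}

Inflation explains the flatness and homogeneity of the universe provided that it lasts about 60 e-foldings or more \cite{guth,linde}. How likely this is depends on the measure put on cosmological solutions. With data at the Planck density inflation is typical \cite{bgkz}. With the Liouville measure \cite{ghs} evaluated at low density, $N$ e-foldings are suppressed roughly as $e^{-3N}$ \cite{gt}. The two answers differ by a volume weighting \cite{cs}. A conserved measure on the $(\phi,\dot\phi)$ plane was proposed in \cite{rc}, but Han and Chen \cite{hc} showed that there are infinitely many such measures, with different predictions.

In loop quantum cosmology (LQC) the singularity is replaced by a bounce \cite{asingh}. Ashtekar and Sloan \cite{as} evaluated the Liouville measure there. For the quadratic potential they found that the desired inflation fails with probability below $3\cdot10^{-6}$, which is still the figure quoted \cite{review}. Linsefors and Barrau \cite{lb} instead took the phase of the oscillating field in the contracting universe to be random, and found numerically a peak at $N\approx145$. Bedi\'c and Vereshchagin \cite{bv} evolved three distributions of this phase and obtained $N\approx143$--$153$. They concluded that the outcome is nearly independent of the initial measure, and expected their results to be generic among inflationary potentials.

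Numerical studies have also covered shear, radiation and other potentials \cite{mbs,bgr}. Approximate analytic treatments give the typical duration. They join approximate solutions at a chosen density \cite{lb,b15}, or use a constant fitted to numerical results \cite{blgr}. It was noted in \cite{b17} that the suppression found in \cite{gt} makes slow-roll contraction rare. To our knowledge, independence of the measure has not been proved, and there is no limit law for $N$ and no controlled estimate of its tails. The probability that inflation fails is such a tail.

Here we obtain these results from the effective equations, with error bounds and without numerical integration. We also find that two conclusions of \cite{bv} need qualification. Independence of the measure does not hold for data on a surface of fixed density, and the sharp prediction for $N$ does not extend to the Starobinsky potential.

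The plan is the following. Sec.~\ref{sec:dyn} puts the equations in a convenient form. In Sec.~\ref{sec:measure} we derive the limiting measure and compare it with earlier choices. In Sec.~\ref{sec:bounce} we carry it through the bounce and obtain the distribution of $N$. Sec.~\ref{sec:disc} discusses the results.

\section{Effective dynamics in LQC}\label{sec:dyn}

For a flat, homogeneous and isotropic universe the effective equations are \cite{asingh}
\begin{equation}
H^2=\frac{8\pi G}{3}\rho\Big(1-\frac{\rho}{\rho_c}\Big),\qquad
\ddot\phi+3H\dot\phi+V_\phi=0,\qquad \rho=\frac{\dot\phi^2}{2}+V,
\end{equation}
and $H$ changes sign at $\rho=\rho_c$. Let $m$ be the mass of the field at the minimum of $V$. We define
\begin{equation}
\tau=mt,\quad x=\sqrt{12\pi G}\,\phi,\quad y=x',\quad V=\frac{m^2W(x)^2}{24\pi G},\quad
R=\frac1\epsilon=\frac{\sqrt{24\pi G\rho_c}}{m},\quad \Lambda=2\ln 4R,
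\end{equation}
where a prime denotes $d/d\tau$. We assume that $R\ge1$ and that $W$ is smooth, with
\begin{equation}\label{hyp}
W(0)=0,\qquad W_x(0)=1,\qquad W_x>0,\qquad |W|\le Ae^{\kappa|x|},\quad 0<\kappa<1 .
\end{equation}
The quadratic potential is $W=x$. The Starobinsky potential is $W=\frac32(1-e^{-2x/3})$. The standard values $m=1.21\cdot10^{-6}$ and $\rho_c=0.41$ in Planck units \cite{lb,bv} give $R=4.595\cdot10^6$ and $\Lambda=33.454$. General relativity corresponds to $\epsilon=0$.

Put $W=r\sin\theta$, $y=r\cos\theta$, $c=\cos\theta$, $g=3H/m$ and $u=g/r^2$. The Friedmann equation becomes $r^2=1/(u^2+\epsilon^2)$, and the dynamics is exactly
\begin{equation}\label{flow}
u'=\cos^2\theta,\qquad \theta'=W_x+g\sin\theta\cos\theta,\qquad g=\frac{u}{u^2+\epsilon^2}.
\end{equation}
The bounce, denoted by the subscript $B$, is at $u=0$. A \emph{turning point} is a zero of $y$. Time reversal $(\tau,u,y)\to(-\tau,-u,-y)$ exchanges contraction and expansion.

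For $W=x$ and $\epsilon>0$, $u$ increases from $-\infty$ to $+\infty$ on every solution. Indeed, a finite limit of $u$ would give an invariant limit set inside $\{\cos\theta=0\}$, where $\theta'=1$.

We also write $u=\epsilon\sinh s$, $T=\tanh s$ and $M=a^3r^2$, where $a$ is the scale factor. Then
\begin{equation}\label{aux}
r=\frac{R}{\cosh s},\quad g=rT,\quad T^2=1-\epsilon^2r^2,\quad s'=cy,\quad r'=-Ty^2,\quad (\ln M)'=-g\cos2\theta .
\end{equation}

On an expanding arc with $y>0$ consider
\begin{equation}\label{K}
K=x-s+\ln(1+c)=x+\ln\frac{r+y}{R(1+T)},\qquad K'=(1-T)(1-c)\,y-W_x\tan\frac\theta2 .
\end{equation}
Here $0\le(1-T)(1-c)\le\epsilon^2W^2$. If the arc runs from the bounce to a point $(x_1,y_1)$, integration gives
\begin{equation}\label{match}
x_B+\ln4R=x_1+\ln(r_1+y_1)+J+E,\qquad J=\int W_x\tan\frac\theta2\,d\tau,
\end{equation}
with $|E|\le\epsilon^2\big(\int W^2dx+W(x_B)^2+r_1^2\big)$. Let $J_+$ be the contribution to $J$ from $x>0$. On that part of the arc Eq.~\eqref{flow} gives
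\begin{equation}\label{Jplus}
\frac{d}{dx}\ln\tan\frac\theta2\ge T,\qquad J_+=\int\frac{dc}{(1+c)(1+Tc\,W/W_x)},
\end{equation}
where the integral is over the range covered by $c$.

\section{Choice of the measure}\label{sec:measure}

\subsection{Asymptotic phase}

Let $\Theta=\theta+\sin\theta\cos\theta$. In general relativity the combination $\Theta-2u$ was identified in \cite{hc} as an approximate invariant at low energy; rigorous asymptotics of the oscillations were studied in \cite{rendall}. We need an exact invariant and its differential. From now on we consider solutions with $u\to-\infty$ in the past.

\begin{lemma}\label{phase}
The limits $\psi=\lim(\Theta-2u)$ and $M_-=\lim M>0$ exist as $\tau\to-\infty$. Uniformly in $\epsilon\ge0$,
\begin{equation}\label{asym}
\psi=\Theta-2u+O(1/|u|),\qquad M/M_-=1+O(1/|u|).
\end{equation}
The phase $\psi$ modulo $2\pi$ labels the solutions one-to-one. It is a $C^1$ function of the state, with
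\begin{equation}\label{dpsi}
d\psi=\frac{M}{W_xM_-}\,(d\Theta-2\theta'du)=\frac{2a^3}{M_-}\,(y\,dx-r^2du).
\end{equation}
\end{lemma}

\begin{proof}
For large $|u|$, $r$ and $g$ are $O(1/|u|)$ and their derivatives are $O(u^{-2})$. Also $W_x=1+W_{xx}(0)\,r\sin\theta+O(u^{-2})$. Hence
\[
\Big(\Theta-2u+\frac g2c^4+\frac23W_{xx}(0)\,rc^3\Big)'=O(u^{-2}),\qquad
\Big(\ln M+\frac g2\sin2\theta\Big)'=O(u^{-2}).
\]
In this region $\frac12\le\theta'\le\frac32$, so a revolution lasts at most $4\pi$ and changes $u$ by at least $2\pi/3$. Therefore $\int_{-\infty}^\tau u^{-2}d\tau=O(1/|u|)$, which proves \eqref{asym}.

The form $\alpha=d\Theta-2\theta'du$ vanishes on the flow vector. By Cartan's formula its Lie derivative is $(\partial_\theta\theta')\alpha$, and
\[
\partial_\theta\theta'=g\cos2\theta+W_{xx}\,y/W_x=[\ln(W_x/M)]'.
\]
So $M\alpha/W_x$ is carried into itself by the flow, and by Poincar\'e maps. Let $\psi_n$ and $M_n$ be the values of $\Theta-2u$ and $M$ where the solution meets the section $\theta=-2\pi n$. On this section $W_x=\theta'=1$, so $\alpha=d(\Theta-2u)$ there. It follows that $d\psi_n=M\alpha/(W_xM_n)$. Both $\psi_n$ and $d\psi_n$ converge locally uniformly, which gives \eqref{dpsi}. Its second form follows from $W_xdx=rc\,d\theta-gr\sin\theta\,du$.

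Finally, on the half-line $\theta=0$, $u\ll-1$, the function $\psi$ is strictly monotonic and changes by $2\pi$ between successive returns of a solution. This proves the labeling.
\end{proof}

We denote by $\mu$ the probability measure in which $\psi$ is uniform. On any curve in phase space,
\begin{equation}\label{mu}
d\mu=\frac{a^3}{\pi M_-}\,|y\,dx-r^2du| .
\end{equation}

\subsection{Independence of the initial distribution}

The next argument is an instance of the method of arbitrary functions of Poincar\'e and Hopf \cite{hopf}.

\begin{theorem}\label{univ}
Let initial data $(r,\theta)$ be given in the contracting phase, with an arbitrary distribution of $\theta$. Let $P$ be the resulting measure on solutions.

(a) Suppose that, given $\theta$, the variable $q=1/r$ has a density supported in $q\ge1/\delta$, with total variation at most $\eta$. For small $\delta$ and every measurable set $S$ of solutions,
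\begin{equation}\label{rel}
|P(S)-\mu(S)|\le C(\delta+\eta)\,\mu(S),
\end{equation}
where $C$ depends only on $W$.

(b) Take any ensemble in which $r$, given $\theta$, has a density, and replace $r$ by $\delta r$. Then $P\to\mu$ in total variation as $\delta\to0$.

(c) If instead $r=r_0$ is fixed, $P$ has a weak limit as $r_0\to0$ if and only if $\theta$ has the density $\cos^2\theta/\pi$. The limit is then $\mu$.
\end{theorem}

\begin{proof}
(a) Fix $\theta$ and let $f$ be the density of $q$. By Lemma~\ref{phase}, $\partial\psi/\partial q=2+O(\delta)$. The points $q_k$ with a given phase modulo $2\pi$ are therefore spaced by $\pi(1+O(\delta))$. The density of $P$ with respect to $\mu$ is
\[
2\pi\sum_k\frac{f(q_k)}{\partial_q\psi(q_k)}=(1+O(\delta))\sum_kf(q_k)(q_{k+1}-q_k).
\]
This Riemann sum differs from $\int f\,dq=1$ by $O(\eta)$. Now average over $\theta$.

(b) The rescaled density is $\delta f(\delta q)$. If $f$ is smooth with compact support in $q>0$, part (a) applies with both parameters $O(\delta)$. Such $f$ are dense in $L^1$, and passing from $q$ to $\psi$ does not increase $L^1$ distances. Dominated convergence in $\theta$ completes the proof.

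(c) By \eqref{asym}, $\psi=\Theta+2/r_0+O(r_0)$. The limit points of $P$ are thus all the rotations of the distribution of $\Theta$. They coincide exactly when $\Theta$ is uniform, and $d\Theta=2\cos^2\theta\,d\theta$.
\end{proof}

The error in \eqref{rel} is relative. Even the very small probabilities found below therefore carry over to such ensembles at finite density.

\subsection{Comparison with earlier choices}

At the bounce, Eq.~\eqref{mu} is the measure $|y|\,dx$ of \cite{as} multiplied by $a_B^3/M_-$. This is a volume weighting of the kind described in \cite{cs}. At low density the weight becomes constant, and one recovers the time reverse of the measure of \cite{gt} and the leading term of that of \cite{rc}. The other conserved measures of \cite{hc} correspond to nonconstant densities in $\psi$, and do not arise as limits in Theorem~\ref{univ}(b).

Linsefors and Barrau \cite{lb} take $\theta$ uniform on the curve $1/r=1/r_0-\frac14\sin2\theta$. There $\psi=\theta+2/r_0+O(r_0)$, so their ensemble tends to $\mu$.

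The ensembles of \cite{bv} lie on a circle of fixed density. By part (c), only the Remmen--Carroll one among them has a limit. Moreover, this circle is mapped one-to-one onto the bounce, so any distribution at the bounce can be produced from it. The initial distribution is forgotten because of the spread in amplitude.

\section{Passage through the bounce}\label{sec:bounce}

We describe the bounce by
\begin{equation}
Y=x_B\,\mathrm{sign}(y_B)-\ln4R ,
\end{equation}
and write $z$ for the value of $|x|$ at the first turning point after it.

\subsection{Limit of small mass}

Kinetic dominance near the classical singularity is known to be generic \cite{bgkz,foster,handley}. We need a version that holds uniformly up to the bounce.

\begin{lemma}\label{run}
Let $\kappa<k<1$. Suppose that at some point of a contracting solution $x_1y_1\ge0$ and
\[
b:=2Ae^{\kappa|x_1|}/r_1<\sqrt{1-k^2}.
\]
Then the solution reaches the bounce without a turning point, and
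\[
0\le|x_B|-|x_1|-|s_1|\le\frac{b^2}{2(k-\kappa)} .
\]
For $\epsilon=0$ it has no further turning point.
\end{lemma}

\begin{proof}
Let $\Delta=|x|-|x_1|$. For $s\le0$ we have $r\ge\frac12r_1e^{s-s_1}$, and $ds/d\Delta=|c|$. As long as $|c|\ge k$, it follows that $|\sin\theta|\le be^{-(k-\kappa)\Delta}$, which implies $|c|>k$. So this bound persists until $s=0$. Now integrate $0\le1-|c|\le\sin^2\theta$ over $\Delta$. For $\epsilon=0$ use $\ln r$ in place of $s$.
\end{proof}

\begin{theorem}\label{limit}
Fix $W$ and let $R\to\infty$. For all phases $\psi$ with at most two exceptions, $\mathrm{sign}(y_B)$ tends to a limit $\sigma(\psi)$, and
\begin{equation}
Y\to Y_\infty(\psi)=\lim\,(|x|-\ln2r).
\end{equation}
The last limit is taken toward the singularity along the solution of general relativity with phase $\psi$. Each value of $\sigma$ has positive probability, and given $\sigma$ the variable $Y_\infty$ is nondegenerate. If $W_x/W\to0$ as $x\to\sigma\infty$, then also
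\begin{equation}\label{zlaw}
z+\ln|W(\sigma z)|-\Lambda\to Y_\infty .
\end{equation}
\end{theorem}

\begin{proof}
First let $\epsilon=0$. During contraction $r$ grows at the rate $|y|$ per unit distance traveled by $x$. So each passage through $x=0$ raises $r$ by at least a fixed amount. There is such a passage between any two turning points, and Lemma~\ref{run} then shows that there is a last turning point.

After it $x$ is monotonic. If $x$ stayed bounded, so would $r$, because $|y|\le r$. The solution would then approach the equilibrium $r=0$, although $r$ increases. Hence $x\to\pm\infty$.

For two solutions escaping in the same direction, with $r_2>r_1$ at equal $x$,
\[
\frac{d(r_2-r_1)}{d|x|}=\frac{r_2^2-r_1^2}{|y_1|+|y_2|}\ge r_2-r_1 .
\]
Thus $r_2$ grows at least as $e^{|x|}$, and $b\to0$ along it. So $b\to0$ on all solutions except at most one in each direction.

Choose a point with small $b$ on a nonexceptional solution. By the uniformity in Lemma~\ref{phase}, $\psi$ is jointly continuous in $(u,\epsilon)$ on the half-line $\theta=0$, and it is strictly monotonic in $u$. So the solution with the same phase and small $\epsilon$ passes arbitrarily close to the chosen point. There $|s_1|=\ln(2R/r_1)+o(1)$, and Lemma~\ref{run} gives
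\[
Y=|x_1|-\ln2r_1+O(b^2)+o(1).
\]
Letting $R\to\infty$ and then $b\to0$ shows that both limits exist and agree. Solutions crossing $x=0$ with large $r_1$, in either direction, have $Y_\infty=-\ln2r_1+O(r_1^{-2})$. By \eqref{mu} every interval of such $r_1$ has positive measure. This proves the statements on $\sigma$ and on nondegeneracy.

For \eqref{zlaw} take $\sigma=1$, so that $x_B=\ln R+O(1)$. On $0\le x\le3\ln R$ we have $W\le R^{o(1)}$. Hence $s>1$ and $T>3/4$ once $x\ge x_B+2$. Since $\tan(\theta_B/2)\ge W(1)/(2R)$, the inequality in \eqref{Jplus} forces a turning point at $z\le\frac73\ln R+O(1)$. Apply \eqref{match} there. The term $E$ tends to zero. At each fixed $c\in(0,1)$ we have $r=W/\sqrt{1-c^2}=o(R)$, so $T\to1$, while $W/W_x\to\infty$. Thus $J\to0$ by dominated convergence.
\end{proof}

\subsection{Starobinsky potential}

For this potential we measure the duration, as in \cite{mbs}, by the slow-roll integral on the plateau,
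\[
N_{\rm sr}(z)=\int_0^z\frac{W\,dx}{3W_x}=\frac34\big(e^{2z/3}-1\big)-\frac z2 .
\]
There is no slow roll at $x<0$, where the slow-roll parameter $3(W_x/W)^2$ exceeds $4/3$.

\begin{corollary}\label{staro}
For the Starobinsky potential $p=\mu(\sigma=1)$ satisfies $0<p<1$. If $\sigma=1$, then
\[
R^{-4/3}N_{\rm sr}\to\tfrac34\big(\tfrac{32}{3}\big)^{2/3}e^{2Y_\infty/3}\qquad(R\to\infty).
\]
If $\sigma=-1$, then for large $R$ the field stays below $x=2$ at all times after the bounce, so that $N_{\rm sr}<1.1$.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{limit}, since $W\to3/2$ on the plateau. Let $\sigma=-1$. The field can return to $x=0$ only after a turning point. It must then have $r\le9/\sqrt5$. Otherwise the time reverse of Lemma~\ref{run}, with $A=3/2$ and $\kappa=2/3$, would exclude that turning point. Later values of $r$ are smaller. On every ascent from $x=0$, Eq.~\eqref{K} therefore gives, as long as $x\le2$,
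\[
x+\ln W(x)\le\ln(18/\sqrt5)+O(\epsilon^2)<2.09 .
\]
Since $2+\ln W(2)>2.099$, the value $x=2$ is never reached.
\end{proof}

This accounts for the two peaks seen numerically in \cite{mbs}. It contrasts with the result for data set at the bounce, where inflation was found to be almost inevitable \cite{bg}.

\subsection{Quadratic potential: slow stage}

In the rest of this section $W=x$, $R\ge10^6$ and $r_*=R^{1/3}$. For $r\le r_*$ we have
\[
\epsilon^2r^2\le10^{-8},\qquad \epsilon r^2\le10^{-2}.
\]
We state the estimates for expanding solutions, with $M_+$ the limit of $M$ in the future. Time reversal and the symmetry $x\to-x$ give the other cases.

\begin{lemma}\label{slow}
Let an expanding solution pass through $x=D\ge3$ with $v_1=-y\in[0,3]$ and $r_1\le r_*$. Then
\begin{equation}\label{weight}
0.045\le r_1e^{D^2/2}\,\frac{a_1^3}{M_+}\le1.77\,e^{\max(1,v_1)} .
\end{equation}
\end{lemma}

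\begin{proof}
The field descends monotonically to $x=0$, where we use the subscript $0$. Its speed $v=-y$ obeys $v'=x-gv$. Together with \eqref{aux} this gives the exact relation
\begin{equation}\label{exact}
d\ln(a^3r)=-T^2x\,dx+T\frac xr\,dv .
\end{equation}
At a zero of $v'$ we have $v<1/T$, and therefore $v''=-v[1-(2T^2-1)v^2]<0$. So $v$ has no interior minimum. Its maximum $\bar v$ is at most $\max(v_1,1+10^{-8})$, and the integral of the last term of \eqref{exact} lies between $v_0-\bar v$ and $\bar v-v_1$.

Next we show that $4/9\le v_0\le8/5$. While $v\ge8/5$ we have $dv/dx=g-x/v\ge0.37x$. The integral of this over $[0,3]$ exceeds $3-8/5$, which gives the upper bound. For the lower bound let $h=x+(2-x)^2/9$ on $[0,2]$. Then $h_x>0$ and
\[
81(h_x^2-h^2+x^2)=9-20x+52x^2-10x^3-x^4\ge9-20x+28x^2>0 .
\]
We have $r>h$ at $x=2$, and $dr/dx\le\sqrt{r^2-x^2}$. So $r$ cannot cross $h$ as $x$ decreases, and $v_0=r_0\ge h(0)=4/9$.

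After $x=0$ is reached, $g$ decreases from $g_0\le v_0<2$ to zero. The quantity $\tilde M=a^3(r^2+gxy)$ satisfies $\tilde M'=a^3g'xy$, so that
\[
-\frac1{2-g}\le\frac{d\ln\tilde M}{dg}=\frac{\sin2\theta}{2+g\sin2\theta}\le\frac1{2+g}.
\]
It starts at $a_0^3v_0^2$ and tends to $M_+$. Hence
\[
\frac1{v_0}-\frac12\le\frac{a_0^3v_0}{M_+}\le\frac1{v_0}+\frac12 .
\]
Combine this with the integral of \eqref{exact}, in which replacing $T^2$ by $1$ changes the first term by at most $5\cdot10^{-5}$. The constants in \eqref{weight} come from $\frac18e^{-1}=0.0459\ldots$ and $\frac{11}4e^{-4/9}=1.763\ldots$
\end{proof}

As in \cite{bv}, we count the e-foldings $N$ from the first turning point after the bounce until $H\simeq m$. Precisely, we stop at $r=3$, and set $N=0$ if $z\le3$. Integrate \eqref{exact} from rest at $x=z$ to the point where $x^2=9-v^2$, with the above bounds on its last term. For $3\le z\le r_*$ this gives
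\begin{equation}\label{Nz}
-0.34\le N-\Big(\frac{z^2}6+\frac13\ln\frac z3-\frac32\Big)\le0.51 .
\end{equation}

\subsection{Quadratic potential: fast stage}

Define
\begin{equation}
j(z)=\frac{1}{z-1}\ln\frac{1+z}{2},\qquad
F_+(z)=z+\ln z+j(z)+\frac{0.43}z,\qquad F_-(z)=z+\ln z+j(z)-\frac{0.83}z .
\end{equation}

\begin{lemma}\label{fast}
(a) Let an expanding solution pass through $x=-D$, $0\le D\le r_*/2$, with $y_1\ge2$. Then $y>0$ and $|x|\le2r_*$ all the way back to the bounce, and $-0.82/y_1\le J\le0$. If $y_1\le3\le D$, then $J=-(\ln D+O(1))/D$, uniformly in $R$.

(b) Let an expanding solution have a turning point at $x=z\in[3,r_*]$. Then this is its first turning point after the bounce, and
\[
F_-(z)\le x_B+\ln4R\le F_+(z).
\]
\end{lemma}

\begin{proof}
(a) Follow the solution backward, with $w=-x$. While $T\ge0.9$ we have $dy/dw=g-w/y\ge0.4r\ge0.4y$. Since $y\le R$, this stage ends before $w$ has grown by $2.5\ln R$. Its contribution to $|J|$ is
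\begin{equation}\label{Jminus}
\int\frac{w\,dw}{y(r+y)}=\int\frac{(w/r)\,dy}{(r+y)(Ty-w/r)}\le\int_{y_1}^\infty\frac{dy}{2y(0.9y-1)}\le\frac{0.811}{y_1}.
\end{equation}
Afterward $r>0.43R$ and $s<1.48$. As long as $w\le2r_*$ we have $c>0.99$, so the bounce is reached within a further distance $1.5$. This is consistent, because $r_*/2+2.5\ln R+1.5<2r_*$. The last stage adds less than $9r_*/R^2<10^{-3}/y_1$ to $|J|$.

Now let $y_1\le3\le D$. For $y\le D$ the bound $dw/dy\le2.5/D$ gives $w=D+O(1)$ and $r=D+O(y)$. The second integrand in \eqref{Jminus} is then $(Dy)^{-1}[1+O(y/D)+O(1/y)]$. The range $y>D$ contributes $O(1/D)$, and the asymptotic formula follows.

(b) Going backward, $\theta$ decreases from $\pi/2$ until either the bounce or $x=0$ is reached. In the second case $y=r\ge z$ at $x=0$. Part (a) with $D=0$ then applies, and the region $x<0$ contributes between $-0.82/z$ and $0$ to $J$. In both cases $|E|\le6/R<10^{-3}/z$.

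It remains to compare $J_+$ with
\[
j(z)=\int_0^1\frac{dc}{(1+c)(1+zc)} .
\]
Since $Tx\le z$, and $c$ covers at least the interval $(0,1-\epsilon^2z^2)$, we have $J_+\ge j(z)-\epsilon^2z^2$. As $T$ increases with time, the inequality in \eqref{Jplus} gives $T(z-x)\le\ln\cot(\theta/2)=\mathrm{artanh}\,c$. Also $1-T\le\epsilon r\le\epsilon z/\sqrt{1-c^2}$. Hence
\[
J_+-j(z)\le\frac1z\int\frac{z-Tx}{1+c}\,dc
\le\frac1z\int_0^1\Big(\mathrm{artanh}\,c+\frac{\epsilon z^2}{\sqrt{1-c^2}}\Big)\frac{dc}{1+c}
=\frac{\pi^2/24+\epsilon z^2}{z}<\frac{0.422}z .
\]
Substitution in \eqref{match} proves the claim.
\end{proof}

By symmetry we take $y_B>0$. Arcs with $y>0$ are graphs of solutions of
\begin{equation}\label{graph}
ds/dx=\sqrt{1-\epsilon^2x^2\cosh^2s}
\end{equation}
and do not cross. So $z$ is an increasing function of $x_B$. By time reversal, the last turning point before the bounce is at $x=-d$, where $d$ is the same function of $-x_B$. For $3\le D\le r_*$, Lemma~\ref{fast}(b) therefore gives
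\begin{equation}\label{dict}
\begin{aligned}
\Lambda+Y>F_+(D)&\ \Rightarrow\ z>D,&\qquad z\ge D&\ \Rightarrow\ \Lambda+Y\ge F_-(D),\\
-Y>F_+(D)&\ \Rightarrow\ d>D,&\qquad d>D&\ \Rightarrow\ -Y>F_-(D).
\end{aligned}
\end{equation}

\subsection{Results}

Let $U(D)=D-\ln\big(2+\sqrt{D^2+4}\big)+0.42$. We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive absolute constants.

\begin{theorem}\label{main}
Consider the quadratic potential with $R\ge10^6$.

(a) For $3\le D\le r_*/2$,
\begin{align}
\mu\big(Y<-F_+(D)\ \text{or}\ Y>U(D)\big)&\le10\,D^{-2}e^{-D^2/2},\label{up}\\
\mu\big(Y<-F_-(D)\big)&\ge0.015\,D^{-2}e^{-D^2/2}.\label{low}
\end{align}

(b) There is an absolute constant $\zeta_0$ such that, for $\zeta_0\le\zeta\le r_*/3$,
\begin{equation}\label{tails}
\mu(Y<-\zeta-\ln\zeta)\asymp\mu(Y>\zeta-\ln\zeta)\asymp\zeta^{-1}e^{-\zeta^2/2}.
\end{equation}

(c) As $R\to\infty$, all moments of $Y$ converge to those of $Y_\infty$, and almost surely
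\begin{equation}\label{Nlaw}
\sqrt{6N}-\Lambda+\ln\Lambda\to Y_\infty .
\end{equation}
With $N_*=\Lambda^2/6$, the probabilities $\mu(N<\beta N_*)$ for fixed $0<\beta<1$, and $\mu(N>\beta N_*)$ for fixed $\beta>1$, equal
\begin{equation}\label{ld}
\exp\big[-3N_*(1-\sqrt\beta)^2(1+o(1))\big].
\end{equation}
\end{theorem}

\begin{proof}
(a) Let $S_D$ be the set of solutions that, during contraction, move outward through $|x|=D$ with speed $v\le2$. On the two lines $x=\pm D$ we have $r^2|du|=v\,dv/(r|T|)$. Eq.~\eqref{mu} and Lemma~\ref{slow} give
\[
\mu(S_D)\le\frac2\pi\cdot1.78\,\frac{e^{-D^2/2}}{D^2}\int_0^2e^{\max(1,v)}v\,dv<10\,\frac{e^{-D^2/2}}{D^2},
\]
since the integral equals $e/2+e^2$. We show that both tails lie in $S_D$.

If $Y<-F_+(D)$, then $d>D$. The field therefore moved outward through $|x|=D$ and turned before the bounce. By Lemma~\ref{fast}(a) its speed at $|x|=D$ was below $2$.

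For the other tail consider the contracting solution with $y=2$ at $x=D$, and let $Y_D$ be its value of $Y$. Eq.~\eqref{match} and Lemma~\ref{fast}(a), applied to its reversed and reflected image, give
\begin{equation}\label{YD}
Y_D=D-\ln(r_1+y_1)+|J|-E\le U(D).
\end{equation}
A solution with $Y>Y_D$ cannot cross this graph of \eqref{graph}. So it passes $x=D$ with more negative $s$, hence with smaller $r$ and with speed below $2$. This proves \eqref{up}.

On the line $y=0$ we have $r^2|du|\ge|dx|$. By Lemma~\ref{fast}(b), a contracting solution has at most one turning point with $3\le|x|\le r_*$, and it is the last one. Hence
\[
\mu(d>D)\ge\frac2\pi\cdot0.045\int_D^{D+1}e^{-x^2/2}\frac{dx}x
\ge\frac{0.09}{\pi}\,\frac{1-e^{-7/2}}{(D+1)^2}\,e^{-D^2/2}.
\]
With $D+1\le4D/3$ and \eqref{dict}, this gives \eqref{low}.

(b) Both $F_\pm(D)$ equal $D+\ln D+(\ln D+O(1))/D$. As in \eqref{YD}, the solutions that move outward through $|x|=D$ with speed in $[2,3]$ have
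\[
Y=D-\ln D+(\ln D+O(1))/D ,
\]
and this includes $Y_D$. Each of them does so only once, so by \eqref{mu} and Lemma~\ref{slow} their measure is $\asymp D^{-2}e^{-D^2/2}$. Now take $D=\zeta-(\ln\zeta\pm C)/\zeta$ with a large absolute constant $C$. For both signs $D^{-2}e^{-D^2/2}\asymp\zeta^{-1}e^{-\zeta^2/2}$. With the upper sign, both events in \eqref{tails} lie in $S_D$. With the lower sign, they contain respectively the event in \eqref{low} and the set just described.

(c) By \eqref{up} and $|Y|\le2R$, every moment of $Y$ is bounded uniformly in $R$. So Theorem~\ref{limit} implies convergence of the moments. Eq.~\eqref{zlaw} gives $z=\Lambda-\ln\Lambda+Y_\infty+o(1)$, and \eqref{Nz} gives $\sqrt{6N}=z+o(1)$. This proves \eqref{Nlaw}.

By \eqref{dict} and \eqref{up}, the event $z>r_*$ has probability below $e^{-r_*^2/8}$, which is negligible in \eqref{ld}. Outside it, \eqref{Nz} and \eqref{dict} turn the threshold $N=\beta N_*$ into $Y=(\sqrt\beta-1)\Lambda+O(\ln\Lambda)$. Then \eqref{ld} follows from (b).
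\end{proof}

\begin{corollary}\label{numbers}
For $m=1.21\cdot10^{-6}$ and $\rho_c=0.41$ in Planck units,
\begin{equation}
\mu(105<N<169)>0.99,\qquad \mu(N<68)<10^{-13},\qquad 10^{-22}<\mu(N<60)<5\cdot10^{-18}.
\end{equation}
\end{corollary}

\begin{proof}
Suppose $F_+(D)+F_+(z_0)<\Lambda=33.454$. Outside the event in \eqref{up} we then have $z>z_0$, by \eqref{dict}. In the three cases below we also have $z<r_*$, because $\Lambda+U(D)<41<F_-(r_*)$. So \eqref{Nz} applies, and direct substitution gives:
\begin{center}
\begin{tabular}{ccccc}
\hline
$D$ & $z_0$ & $F_+(D)+F_+(z_0)$ & lower bound on $N$ & $10D^{-2}e^{-D^2/2}$\\
\hline
$3.1$ & $25.3$ & $4.712+28.654$ & $105.5$ & $<8.6\cdot10^{-3}$\\
$7.55$ & $20.4$ & $9.850+23.559$ & $68.1$ & $<7.4\cdot10^{-14}$\\
$8.7$ & $19.2$ & $11.118+22.304$ & $60.2$ & $<4.9\cdot10^{-18}$\\
\hline
\end{tabular}
\end{center}
In the first case, in addition, $\Lambda+U(3.1)=35.235<F_-(31.8)=35.324$. Hence $z<31.8$ and $N<168.4$.

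Finally, $F_-(9.15)+F_-(19)=11.472+22.029>\Lambda$. So $Y<-F_-(9.15)$ implies $z<19$ and $N<59.8$. By \eqref{low} this event has probability above $1.1\cdot10^{-22}$.
\end{proof}

\section{Discussion and conclusions}\label{sec:disc}

Why is the duration of inflation predictable? The attractor reported in \cite{bv} combines two effects. The oscillations in the remote past turn any continuous spread in amplitude into a uniform phase, and this selects $\mu$. The kinetic stage then carries the field over a distance close to $\Lambda$, while the phase changes this distance only by $Y$, which is of order one. To shorten inflation appreciably, the field must first climb the opposite side of the potential during contraction. Reaching $|x|=d$ in this way has probability of order $d^{-2}e^{-d^2/2}$. This makes quantitative the remark of \cite{b17} and the role assigned to the repulsive separatrix in \cite{bv}.

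Our results explain the earlier numerical findings. By Theorem~\ref{main}(c), the mean of $\phi_B\,\mathrm{sign}(\dot\phi_B)$ grows with $\ln(1/m)$ at the rate $1/\sqrt{12\pi}\approx0.163$ in Planck units, and its standard deviation tends to a constant. The fits of \cite{bv} give the slope $0.16$ and a constant deviation. The interval in Corollary~\ref{numbers} is close to the range $110$--$170$ observed in \cite{lb}. Logarithms like those in \eqref{Nlaw} already appear in the approximate solution of \cite{b15}. What is added here is the limiting random term, its tails and the error bounds.

For the quadratic potential, the bound on $\mu(N<60)$ is more than eleven orders of magnitude below the figure of \cite{as}. The two refer to different measures and do not conflict. In the Liouville measure at the bounce, an interval of $x_B$ of fixed length near the origin has weight of order $1/R$, so failure is suppressed only by a power of $m$. With data in the remote past, Eq.~\eqref{ld} shows that it is suppressed faster than any power.

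The selection of $\mu$ holds for all potentials satisfying \eqref{hyp}, but the sharp prediction does not. For the quadratic potential the relative spread of $N$ vanishes as $1/\Lambda$. For the Starobinsky potential the duration fluctuates by a factor that does not tend to one, and a positive fraction of solutions has essentially no slow-roll stage.

The distribution of $Y_\infty$ and the number $p$ are fixed by a classical equation that contains neither $m$ nor $\rho_c$; we have not found them in closed form. All statements concern the effective isotropic dynamics with a single field. Shear and radiation grow during contraction and change the duration of inflation \cite{mbs,bgr}, and corresponding bounds in their presence remain to be found.

\end{document}
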